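# Exact scaling of phonon transport in surface-roughness dominated nanowires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the thermal conductivity $\kappa$ of a nanowire of width $d$ and length $L$ whose fixed walls have exponentially correlated roughness, with rms height $h\ll d$ and a correlation length $l_c$ much longer than the wavelength. Heat in a long two-dimensional wire is carried by grazing phonons, and we solve their reflection from the wall in closed form, to all orders in the roughness. The resulting transmission at wave number $k$ is $g\simeq kd^2\ln(L/d)/[2L\arctan(2kh^2/l_c)]$. The proposed dependence of $\kappa$ on the single parameter $\zeta=\sqrt{l_cd}/h$ holds when $kh^2/l_c\ll1$, but long wires have $\kappa\propto\zeta^2$ rather than $\kappa\propto\zeta$. The formula also gives the departure from this universality at stronger roughness. For a weakly rough cylinder we find $\kappa\approx0.139\,\zeta^2k_B^3T^2/\hbar^2c$, where $c$ is the sound velocity.

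## I. Introduction

Silicon nanowires with rough surfaces conduct heat very poorly, which makes them attractive for thermoelectric devices [1,2]. To design such a wire one needs to know how its thermal conductivity $\kappa$ depends on the width $d$, the rms roughness $h$ and the correlation length $l_c$.

Existing theories cover limiting cases. Casimir's model assumes fully diffuse walls [3]. Boltzmann theories built on the Born approximation require weak roughness [4–7]. The Kirchhoff approximation has been worked out for self-affine surfaces [8], but it omits shadowing and multiple scattering, which matter most at grazing incidence. These effects have been studied numerically with the parabolic wave equation [9]. Simulations of whole wires have used both waves [10] and ray tracing [11]. For a classical two-dimensional channel, the logarithmically enhanced diffusivity can be expressed through the spectrum of the wall reflection operator [12,13], but that operator has to be supplied.

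Markoš and Muttalib [14] proposed that $\kappa$ depends on the three parameters only through

$$\zeta=\frac{\sqrt{l_cd}}{h}. \tag{1}$$

Their argument used a model of localized phonons [15] and a conjectured power law for the width of those phonons. The exponents were fitted to simulations of a two-dimensional lattice, which gave $\kappa\propto\zeta\propto d^{1/2}$. Later simulations supported this scaling [16], but it has not been derived.

In this paper we solve the same model of roughness analytically, with no phenomenological parameter. Our main result is the transmission of a long multichannel wire at wave number $k$,

$$g\simeq\frac{k\,d^2}{\beta L}\,\ln\frac Ld,\qquad \beta=2\arctan\frac{2kh^2}{l_c}. \tag{2}$$

It holds for any value of $kh^2/l_c$, from nearly specular walls to the Casimir limit. It rests on an exact law for grazing reflection that includes all shadowing and multiple scattering. To our knowledge neither result was known beyond these limiting cases. We then show when $\kappa$ is a function of $\zeta$ alone, and obtain the conductivity of a weakly rough cylinder, including its coefficient.

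We use two standard approximations: the parabolic equation for grazing waves, and the Boltzmann description of a wire with many channels. Neither is an expansion in the roughness. We also assume that the wall mixes directions, in a sense stated in Sec. III A.

## II. Theoretical model

We consider scalar phonons with $(\nabla^2+k^2)\Psi=0$ and $\omega=ck$, and set $\hbar=k_B=1$. The lattice of Ref. [14] is treated in Sec. III B. The field vanishes on two independent Gaussian walls, each with a profile satisfying $\langle\xi(x)\xi(x')\rangle=h^2e^{-|x-x'|/l_c}$. On distances short compared with $l_c$ the profile is a Brownian path,

$$\langle[\xi(x)-\xi(x')]^2\rangle=2D|x-x'|,\qquad D\equiv\frac{h^2}{l_c}, \tag{3}$$

and $\zeta^2=d/D$.

We take $kl_c\to\infty$, $kd\to\infty$ and $h/d\to0$ at fixed $kD$ and $L/d$, and afterwards let $L/d$ become large. A phonon then moves in straight flights between the walls, and successive reflections add in intensity. A single reflection involves the roughness only through $kD$.

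### A. Grazing regime

Let a plane wave meet the wall $y=\xi(x)$ from above at a small angle $\theta$. Write $\Psi=e^{ikx}\psi$, and measure $x$ in units of $1/k\theta^2$ and $y$ in units of $1/k\theta$. In these units the wall is again Brownian, with $D$ replaced by $kD$, and the term $\partial_x^2\psi$ acquires a factor $\theta^2$. As $\theta\to0$ at fixed $kD$, the wave equation therefore reduces to

$$\partial_x\psi=\frac{i}{2k}\partial_y^2\psi,\qquad \psi\big(x,\xi(x)\big)=0, \tag{4}$$

written in the original units.

We pass to the frame that follows the wall, $\phi(x,y)=\psi(x,\xi(x)+y)$ with $y>0$. Such frames were used for rough films in Ref. [6] and for a diffusing quantum barrier in Ref. [17]. Equation (4) is of first order in $x$, so $\psi(x,\cdot)$ depends only on the part of the wall to the left of $x$. It is therefore independent of the next increment $d\xi$, and Itô's rule gives

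$$d\phi=\Big(D+\frac{i}{2k}\Big)\partial_y^2\phi\,dx+\partial_y\phi\,d\xi .$$

The correlator $\rho(y,y')=\langle\phi(x,y)\phi^*(x,y')\rangle$ thus obeys a closed equation,

$$\partial_x\rho=\frac{i}{2k}(\partial_y^2-\partial_{y'}^2)\rho+D(\partial_y+\partial_{y'})^2\rho . \tag{5}$$

No term has been dropped in the averaging. The field vanishes in mean square at the wall, so $\rho=0$ at $y=0$ and at $y'=0$.

For a plane incident wave we need a bounded solution independent of $x$. With $\tan(\beta/2)=2kD$ and $0<\beta<\pi$, Eq. (5) factorizes:

$$(\partial_y+\partial_{y'})\big(e^{-i\beta/2}\partial_y-e^{i\beta/2}\partial_{y'}\big)\rho=0. \tag{6}$$

The first factor annihilates functions of $u=y-y'$. The second is the Cauchy–Riemann operator for the variable

$$w=ye^{i\beta/2}+y'e^{-i\beta/2},$$

which maps the quadrant $y,y'>0$ onto the sector $|\arg w|<\beta/2$.

Hence $(\partial_y+\partial_{y'})\rho$ is analytic in $w$. Integrating once gives the general solution

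$$\rho=F(u)+G(w), \tag{7}$$

with $G$ analytic in the sector. Far from the wall the incident and reflected waves no longer interfere, and $G\to0$. The remaining function $F$ is the Fourier transform of the distribution of transverse wave numbers. With $p=k\theta$ it has the form

$$F(u)=e^{-ipu}+\int_0^\infty n(t)\,e^{itpu}\,dt, \tag{8}$$

where $n(t)\,dt$ is the intensity reflected at the angle $\theta'=t\theta$.

### B. Exact solution

Define

$$\alpha=\frac{2\pi}{\pi+\beta},\qquad m=\alpha-1=\frac{\pi-\beta}{\pi+\beta}, \tag{9}$$

so that $1<\alpha<2$. Let $E_\alpha(z)=\sum_{j\ge0}z^j/\Gamma(1+\alpha j)$ be the Mittag-Leffler function. The solution is

$$\rho=\alpha\Big[E_\alpha\big((-ipu)^\alpha\big)-E_\alpha\big(-(pw)^\alpha\big)\Big], \tag{10}$$

with principal values of the powers. It has the form (7), so it remains to check the conditions at the wall and at infinity.

At $y'=0$ the two arguments are $(py)^\alpha e^{-i\pi\alpha/2}$ and $(py)^\alpha e^{i(\alpha\beta/2-\pi)}$. They are equal because $\alpha(\pi+\beta)=2\pi$, so $\rho=0$. The edge $y=0$ is the complex conjugate case.

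The argument of the second term lies in the sector $|\arg z|\ge\pi\alpha/2$. There $E_\alpha$ is bounded, and it decays as $1/z$ in every smaller sector [18]. Thus $G$ is bounded and vanishes far from the wall.

For the first term we use the Laplace transform of $E_\alpha(z^\alpha)$, which is $s^{\alpha-1}/(s^\alpha-1)$ [18]. The inversion contour encloses the pole at $s=1$ and the cut along $s<0$. Their contributions give, for $\mathrm{Re}\,z\ge0$,

$$\alpha E_\alpha(z^\alpha)=e^z+\int_0^\infty e^{-tz}P(t)\frac{dt}{t}, \tag{11}$$

where

$$P(t)=\frac{\alpha}{\pi}\,\frac{\sin\pi m}{t^\alpha+t^{-\alpha}+2\cos\pi m}. \tag{12}$$

Setting $z=-ipu$ reproduces Eq. (8) with $n(t)=P(t)/t$.

The solution is unique. Consider the difference of two solutions that are bounded, continuous up to the wall, and have the same incident wave. Then $\delta F$ contains only outgoing waves, so it extends to a bounded analytic function in $\mathrm{Im}\,u>0$. The maps $u\mapsto(-iu)^\alpha$ and $w\mapsto-w^\alpha$ send this half-plane and the sector of $w$ onto two complementary sectors of one plane. By the wall condition, $\delta F$ and $-\delta G$ agree on the two common rays. Together they form a bounded entire function, which must be constant. Hence $\delta\rho=0$.

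### C. Reflection law

The flux leaving the wall is the intensity times the transverse velocity. Therefore $P(t)=t\,n(t)$ is the probability density for a phonon arriving at the angle $\theta$ to leave at $t\theta$. We substitute $s=t^\alpha$ and use

$$\int_0^\infty\frac{s^a\,ds}{s^2+2s\cos\pi m+1}=\frac{\pi\sin\pi ma}{\sin\pi a\,\sin\pi m},\qquad |a|<1,$$

at $a=1/\alpha$ and $a\to0$. This gives

$$\int_0^\infty P(t)\,dt=1,\qquad \int_0^\infty P(t)\,\frac{dt}{t}=m. \tag{13}$$

The length of a grazing flight is proportional to $1/\theta$. The second relation thus says that a reflection multiplies the mean flight length by $m$.

The solution passes several checks, none of which was imposed on it. The first relation in Eq. (13) is conservation of energy, and the symmetry $P(t)=P(1/t)$ is reciprocity. The probability of leaving the grazing sector, $t\gtrsim1/\theta$, is of order $\theta^m$ and vanishes with $\theta$, as the use of Eq. (4) requires. For $\beta\to0$, Eq. (10) becomes the flat-wall result $4\sin py\,\sin py'$.

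For small $\beta\simeq4kD$,

$$P(t)\simeq\frac{4\beta/\pi}{(t-1/t)^2+4\beta^2}. \tag{14}$$

Away from $t=1$ this is the grazing limit of the Born probability, Eq. (24) below. Near $t=1$ it is a Lorentzian of half-width $4kD$. That is the Kirchhoff line shape, which follows from the phase correlator $\exp(-4k^2\theta^2D|x|)$.

## III. Transport along the wire

### A. Thermal conductance

We label directions by $q=\cos\theta$, with $0<\theta<\pi$. A flight advances along the wire by $\Delta(q)=d\cot\theta$.

Let $\mathcal P$ be the reflection operator for all angles. By reciprocity and the mirror symmetry of the roughness statistics, it is symmetric for the inner product $\langle f,f'\rangle=\int ff'\,dq$ and commutes with $q\to-q$. Its grazing limit is Eq. (12).

At other angles we assume only that the wall mixes directions: $\|\mathcal P\|<1$ on functions of zero mean. This is the usual hypothesis [13]. It excludes, for example, a wall that is a perfect mirror in some range of angles.

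Let $\chi(q)=\Delta(q)$ for $|\Delta|<L$, and $\chi=0$ otherwise. For $q>0$ we have $dq=d^2(d^2+\Delta^2)^{-3/2}d\Delta$, so

$$\|\chi\|^2=2d^2\ln(L/d)+O(d^2). \tag{15}$$

We first show that $\chi$ becomes an eigenfunction of $\mathcal P$ as $L/d\to\infty$. Since $\mathcal P^n$ is symmetric, we can order each pair of flights by length:

$$\langle\chi,\mathcal P^n\chi\rangle=2\int dq\,\chi(q)^2\;\mathrm E\Big[\frac{\Delta'}{\Delta};\,|\Delta'|<|\Delta|\Big].$$

Here the expectation is over the flight $\Delta'$ that follows $n$ reflections, and ties are counted with weight one half.

The averaged quantity is bounded by one, and the weight $\chi^2/\|\chi\|^2$ concentrates at grazing angles. There $\Delta'/\Delta=1/t$, where $t$ is a product of $n$ independent variables with the density (12). The density $P_n$ of this product also satisfies $P_n(t)=P_n(1/t)$. Hence

$$\frac{\langle\chi,\mathcal P^n\chi\rangle}{\|\chi\|^2}\to2\int_1^\infty P_n(t)\frac{dt}t=\int_0^\infty P_n(t)\frac{dt}t=m^n .$$

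The cases $n=1,2$ give

$$\|(\mathcal P-m)\chi\|=o(\|\chi\|). \tag{16}$$

Now attach reservoirs with occupation 1 at $x<0$ and 0 at $x>L$. The two walls are equivalent, and each emits $k\,dx\,dq/2\pi$ channels. Thus $g=kJ/\pi$, where $J$ is the net current of flights counted with the measure $dx\,dq$. A perfect wire has $J=d$.

Each flight can be traversed in two directions. Let $e$ be the mean of its two occupations and $j$ their difference. Write $e_x(q)$ and $j_x(q)$ for the flight that leaves the wall point $x$ in the direction $q$, with $j_x$ counted away from $x$. The outgoing occupation is $e_x+j_x/2$. The incoming one is $e_x-j_x/2$, and it travels in the direction $-q$. The reflection law is then

$$e_x+j_x/2=Q\,(e_x-j_x/2),$$

where $Q=\mathcal P$ on even functions and $Q=-\mathcal P$ on odd ones. Equivalently,

$$j_x=-2Ye_x,\qquad Y=\frac{1-Q}{1+Q}. \tag{17}$$

Flights that cross the left end carry the rightward current $j=2(1-e)$. Those that cross the right end carry $j=2e$.

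The operator $Y$ is symmetric, bounded and nonnegative, and it annihilates constants. These are therefore the equations of a resistor network, with the flights as nodes and $e$ as the potential. The Dirichlet and Thomson principles [19] give

$$\frac{2J_0^2}{R[j]}\le J\le W[e], \tag{18}$$

where

$$W[e]=2\int_0^L\langle e_x,Ye_x\rangle\,dx+2\int_{\rm left}(1-e)^2+2\int_{\rm right}e^2,$$

$$R[j]=\int_0^L\langle j_x,Y^{-1}j_x\rangle\,dx+\int_{\rm left}j^2+\int_{\rm right}j^2 .$$

The last two integrals in each line run over the flights crossing that end. The trial potential $e$ is arbitrary. The trial current $j$ must satisfy $\int j_x\,dq=0$, and $J_0$ is its total flux.

On odd functions $Y=(1+\mathcal P)/(1-\mathcal P)$, which is bounded and has a bounded inverse. Equations (16) and (9) therefore imply

$$\frac{\langle\chi,Y^{\pm1}\chi\rangle}{\|\chi\|^2}\to\Big(\frac{1+m}{1-m}\Big)^{\pm1}=\Big(\frac\pi\beta\Big)^{\pm1}. \tag{19}$$

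For the lower bound we take $j_x=\chi$, which gives $J_0=\|\chi\|^2/2$. The end terms in $R$ sum to $2\int_0^1\Delta\chi^2dq\le2d^2L$, which is negligible compared with $L\|\chi\|^2$. Hence

$$J\ge\frac{\pi}{\beta}\,\frac{\|\chi\|^2}{2L}\,[1-o(1)].$$

For the upper bound let $V(x)=1-x/L$ inside the wire, continued as a constant on each side. Take $e$ to be the mean of $V$ at the two ends of a flight. Then

$$e_x=V(x)-\frac{\chi+r_x}{2L},$$

where $\chi+r_x$ is $\Delta$ clipped to the interval $[-x,L-x]$. The bound $dq\le d^2\,d\Delta/\Delta^3$ gives

$$\|r_x\|^2\le d^2\Big[1+\ln\frac{L^2}{x(L-x)}\Big].$$

The integral of this over $x$ is $3d^2L$, which is again negligible. On flights crossing the left end, $1-e\le\min(\Delta,L)/2L$. That end therefore contributes at most $d^2/L$ to $W$, and so does the right end. Hence

$$J\le\frac{\pi}{\beta}\,\frac{\|\chi\|^2}{2L}\,[1+o(1)].$$

The two bounds agree. With Eq. (15) they give Eq. (2), with a relative error that vanishes as $L/d\to\infty$.

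The range of lengths in a real wire can be estimated as follows. A reflection at the angle $\theta$ probes a stretch of wall of length about $\lambda/\theta^2$, where $\lambda=\max(1/k,D)$. This must be shorter than both $l_c$ and the flight length $d/\theta$. The logarithm comes from angles down to $d/\beta L$, so we need

$$1\ll\frac{\beta L}{d}\ll\min\Big(\frac d\lambda,\sqrt{\frac{l_c}{\lambda}}\Big). \tag{20}$$

In this range $g\gg1$, and localization can be neglected.

### B. Low and high temperature regimes

The thermal conductance is $K=\int(d\omega/2\pi)\,C(\omega/T)\,g$, with $C(x)=(x/2)^2/\sinh^2(x/2)$. When the thermal phonons satisfy Eq. (20), the conductivity $\kappa=KL/d$ is

$$\kappa\simeq d\,\ln\frac Ld\int\frac{d\omega}{2\pi}\,C\Big(\frac\omega T\Big)\frac{k}{2\arctan(2kh^2/l_c)} . \tag{21}$$

The roughness sets a single temperature scale, $T_*=cl_c/h^2$. We use $\int_0^\infty C\,dx=\pi^2/3$ and $\int_0^\infty xC\,dx=6\zeta_R(3)$, where $\zeta_R$ is the Riemann function. The two limits are

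$$\kappa\simeq\frac{\pi}{24}\,\zeta^2\,T\,\ln\frac Ld,\qquad T\ll T_*, \tag{22}$$

$$\kappa\simeq\frac{3\zeta_R(3)}{\pi^2}\,\frac{d\,T^2}{c}\,\ln\frac Ld,\qquad T\gg T_*. \tag{23}$$

Equation (23) is the result for fully diffuse walls. Here it is derived from the wave equation.

The square lattice of Ref. [14] has $\omega^2=4-2\cos k_x-2\cos k_y$. Grazing phonons have $k_y$ near $0$ for $\omega<2$, and near $\pi$ for $\omega>2$. Expanding about these points gives Eq. (4), or its complex conjugate, with $k$ replaced by $k_*=|\sin k_x|$:

$$k_*^2=\begin{cases}\omega^2(4-\omega^2)/4,&\omega<2,\\ (\omega^2-4)(8-\omega^2)/4,&2<\omega<2\sqrt2 .\end{cases}$$

The channel density at grazing incidence becomes $|dk_x|=k_*\theta\,d\theta$. Equations (2) and (21) therefore hold with $k\to k_*$, away from the band edges and from $\omega=2$.

Since $k_*/\beta$ increases with $k_*$, the transmission falls toward the van Hove frequency $\omega=2$. At temperatures above the band, $C\to1$ and $\kappa$ saturates. Both features were seen in Ref. [14].

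### C. Universality

For $kD\ll1$ the reflection is known at all angles. We treat a strip ($n=1$) and a circular cylinder of diameter $d$ ($n=2$) together. Let $k\mathbf q$ be the wave vector along the wall, and let $\gamma=\sqrt{1-q^2}$.

The Born probability of scattering into $d^nq'$ is $4k^{n+2}\gamma\gamma'S(k|\mathbf q-\mathbf q'|)\,d^nq'/(2\pi)^n$, where $S$ is the roughness spectrum [4,5]. For isotropic exponential correlations and $l_c\to\infty$, the spectrum at wave number $\nu$ is $2D/\nu^2$ for $n=1$ and $2\pi D/\nu^3$ for $n=2$. Thus $\mathcal P=1-4kD\,\gamma\mathcal N$, with

$$\mathcal Nf=c_n\int_{q'<1}\gamma'\,\frac{f(\mathbf q)-f(\mathbf q')}{|\mathbf q-\mathbf q'|^{n+1}}\,d^nq', \tag{24}$$

where $c_1=1/\pi$, $c_2=1/2\pi$, and the integral is a principal value.

In both geometries specular reflection conserves $\mathbf q$, and a flight advances by $\Delta=d\gamma\sigma$, with $\sigma=q_x/(1-q_x^2)$. The Boltzmann equation $\Delta\,\partial_xf=(\mathcal P-1)f$ becomes

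$$\sigma\,\partial_xf=-\frac{4k}{\zeta^2}\,\mathcal Nf . \tag{25}$$

The transmission per channel is therefore a function of $kL/\zeta^2$ alone. The number of channels is proportional to the cross section, so $\kappa(T,L)$ depends on $d$, $h$ and $l_c$ only through $\zeta$. This establishes the universality proposed in Ref. [14] for weak roughness. It holds at every length, including the ballistic regime.

Equation (21) shows how this universality ends. At leading logarithmic order, each frequency contributes to $\kappa$ its universal value multiplied by

$$\frac{\eta}{\arctan\eta},\qquad \eta=\frac{2kh^2}{l_c}. \tag{26}$$

This factor is not a function of $\zeta$. The one-parameter description thus fails once thermal phonons have $\eta\gtrsim1$.

### D. Cylindrical wire

In a cylinder the conductivity of Eq. (25) is finite and can be found exactly. We now use the inner product $\langle f,f'\rangle=\int\gamma ff'\,d^2q$. In a long wire,

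$$f=1-\frac xL+\frac{\zeta^2}{4kL}\,\mathcal N^{-1}\sigma .$$

The wall emits $\pi d\,k^2d^2q/(2\pi)^2$ channels per unit length, so

$$g\simeq\frac{k\,d^2\zeta^2}{16\pi L}\,\langle\sigma,\mathcal N^{-1}\sigma\rangle . \tag{27}$$

The ends do not affect this leading term as long as the bracket is finite. This follows from Eq. (18), with a linear potential and with polynomial approximations to $\mathcal N^{-1}\sigma$ as trial currents.

The constant $c_2$ is the normalization of $(-\nabla^2)^{1/2}$ in the plane. With $\gamma$ set to zero outside the unit disk,

$$\mathcal Nf=(-\nabla^2)^{1/2}(\gamma f)-f\,(-\nabla^2)^{1/2}\gamma .$$

We use the following result of Dyda, Kuznetsov and Kwaśnicki [20]. For $r,s\ge0$, let $f_{rs}$ be the polynomial of degree $r+s$ and angular momentum $r-s$ that is orthogonal, with weight $\gamma$, to all polynomials of lower degree. Inside the disk,

$$(-\nabla^2)^{1/2}(\gamma f_{rs})=\frac\pi2\,b_rb_s\,f_{rs},\qquad b_r=\frac{(2r+1)!!}{(2r)!!}.$$

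The eigenvalues of $\mathcal N$ are therefore $\frac\pi2(b_rb_s-1)$.

To resolve $\sigma$ in this basis, we first expand it in derivatives of Legendre polynomials $\mathsf P'_l(q_x)$. Each of these is a combination of the $f_{rs}$ with $r+s=l-1$, and only even $l$ occur. Integration over $q_y$ leaves the weight $\frac\pi2(1-q_x^2)$, so

$$\langle\sigma,\mathsf P_l'\rangle=\pi,\qquad \|\mathsf P_l'\|^2=\frac{\pi l(l+1)}{2l+1}.$$

The weight $\gamma$ is the projection of the uniform measure on the four-sphere, whose zonal harmonics are the $\mathsf P_l'$. By the Funk–Hecke formula, the normalized overlap of $\mathsf P'_l(q_x)$ with its copy rotated by $\varphi$ is $\mathsf P'_l(\cos\varphi)/\mathsf P'_l(1)$. The generating function $(1-2z\cos\varphi+z^2)^{-3/2}$ gives

$$\mathsf P'_l(\cos\varphi)=\sum_{r+s=l-1}b_rb_s\,e^{i(r-s)\varphi}.$$

Since $\mathsf P'_l(1)=l(l+1)/2$, a fraction $2b_rb_s/[l(l+1)]$ of the squared norm of $\mathsf P'_l$ lies along $f_{rs}$. Collecting the factors gives $\langle\sigma,\mathcal N^{-1}\sigma\rangle=4A$, with

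$$A=\sum_{l=2,4,\dots}\frac{2l+1}{l^2(l+1)^2}\sum_{r+s=l-1}\frac{b_rb_s}{b_rb_s-1}. \tag{28}$$

The terms fall as $l^{-2}$, so the series converges. To evaluate it, write each ratio as $1+1/(b_rb_s-1)$. The first part sums to $\pi^2/8-\ln2=0.541$. The second gives $0.652$ from $l\le12$ and about $0.006$ from the rest. Thus $A\approx1.20$.

Dividing by the area $\pi d^2/4$, integrating over frequency and restoring units, we obtain

$$\kappa=\frac{3A\,\zeta_R(3)}{\pi^3}\,\frac{l_cd}{h^2}\,\frac{k_B^3T^2}{\hbar^2c}\approx0.139\,\zeta^2\,\frac{k_B^3T^2}{\hbar^2c} \tag{29}$$

for each scalar branch. This applies when thermal phonons have $1/l_c\ll k\ll l_c/h^2$ and $kd\gg1$.

## IV. Discussion and summary

A Brownian wall has the same scaling symmetry as the parabolic wave equation. Grazing reflection therefore depends only on the ratio of the outgoing and incoming angles. The second-moment equation closes and factorizes, which yields Eq. (12) at every roughness strength. Since grazing flights dominate transport in two dimensions, this law fixes the leading conductance of a long wire, Eq. (2).

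Our results confirm that $\zeta$ is the correct variable at weak roughness, and they do so without invoking localized phonons. They do not support $\kappa\propto\zeta\propto d^{1/2}$ as an asymptotic law. For a given surface, $\kappa$ is proportional to $d$, up to a logarithm in two dimensions. In the universal regime $\kappa\propto\zeta^2T$ for a strip, again up to a logarithm, and $\kappa\propto\zeta^2T^2$ for a cylinder. A strip shows a $T^2$ law only for $T\gg T_*$, where the leading term no longer depends on the roughness.

The linear dependence on $\sqrt{l_c}/h$ fitted in Ref. [14] may be a crossover. By Eq. (2), the local exponent of $g$ in this variable is $2\eta/[(1+\eta^2)\arctan\eta]$. It falls from 2 to 0 and passes through 1 at $\eta\approx1.4$, which is within the simulated range. However, the scaling plots of Ref. [14] have $L/d\le32$ and $h/d$ up to about $0.27$. Corrections to the leading logarithm should be large there, and we do not claim quantitative agreement. A direct test would be to simulate grazing reflection from a single wall and compare it with Eq. (12).

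Equation (2) gives only the leading logarithm, and it does not cover lengths beyond the range (20). The result for the cylinder is restricted to weak roughness. Like Ref. [14], we have used scalar phonons and fixed walls. The etched wires of Ref. [2] have free surfaces, with $l_c\approx8$ nm and $h^2/l_c\approx0.6$–$2.2$ nm, so Eq. (29) can at best be a qualitative guide for them. Wires with longer correlation lengths would have a wide universal regime, with a phonon mean free path of order $\zeta^2/k$.
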